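# How Large Must the Variance Ratio Be? Identification and Optimal Estimation in Nonseparable High-Frequency Event Studies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casini and McCloskey (2024) show that a high-frequency event study regression recovers an average causal effect if the outcome equation is separable and the policy shock has infinite variance relative to background noise. We remove both conditions. We assume instead that the volatility of the shock is an unknown function of an observed variable that is independent of the noise. For a nonparametric class of shock densities, the distribution of every potential outcome is identified if the distinct values of the shock variance have an infinite *sum*. Variation over any interval is enough. With normal shocks the condition is also necessary. For normal shocks and sub-Gaussian noise we find the minimax rate for an average response function of smoothness $\alpha$. When volatility ranges down to zero, the rate is $n^{-\min\{\alpha/(2\alpha+1),\,\arcsin(\rho)/\pi\}+o(1)}$, where $\rho$ measures the largest share of the shock in the variance of the policy variable. Above an explicit finite variance ratio the event study therefore attains the rate of a randomized experiment, and below it no estimator does. For Lipschitz responses this ratio is $4+2\sqrt3\approx7.46$.

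## 1 Introduction

Economists cannot randomize monetary policy, so they look for moments at which policy moves almost as if it had been randomized. Scheduled announcements are the leading example. A high-frequency event study relates the change in an outcome over a short window around an announcement to the policy surprise in that window [see, e.g., Kuttner (2001) and Nakamura and Steinsson (2018)]. Other news also arrives in the window, and it can move both variables.

Casini and McCloskey (2024), henceforth CM, gave this design a formal foundation, building on an observation of Rigobon and Sack (2004). They showed that the regression slope is a weighted average of marginal causal effects (MCEs) under two conditions. *Separability* requires the effect of policy to be the same whatever the unobserved state of the economy. *Relative exogeneity* requires the variance of the policy shock to be infinite relative to that of the background noise. At a finite ratio the regression is generally inconsistent, and CM use bias bounds and simulations to judge whether a given ratio is large enough. Identification through heteroskedasticity [cf. Rigobon (2003)] works at a finite ratio, but Kolesár and Plagborg-Møller (2025) showed that it is highly sensitive to linearity.

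This leaves two questions. Can an event study identify causal effects at a finite variance ratio when those effects are nonlinear and vary freely with the confounders? If so, how large must the ratio be for the event study to be as good as an experiment? We answer both for designs in which some announcements are predictably more volatile than others.

Our first result is an exact identification condition. We keep CM's additive equation for the policy variable and leave the form of the outcome equation unrestricted. The shock density and the volatility function are unknown. The distribution of the potential outcome at every policy value is identified if
$$\sum_{\sigma\in\mathbf S}\sigma^2=\infty,$$
where $\mathbf S$ is the set of distinct shock volatilities. This holds when volatility is unbounded, which corresponds to relative exogeneity. It also holds when volatility varies over a short interval on which the shock is smaller than the noise. With normal shocks and a finite sum, identification fails at every nondegenerate structure.

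Our second result is the minimax rate of estimation under normal shocks. It has two regimes. Above an explicit finite variance ratio, the average response function can be estimated at exactly the rate available under random assignment, with no logarithmic loss. Below that ratio every estimator is slower by a power of the sample size, and we determine the power. The estimator that attains these rates does not know the volatility function or the distribution of the noise. We also give computable bounds for finitely many volatility regimes, and extend identification to nonlinear feedback from the outcome to policy.

The idea is simple. Among announcements with a given surprise, the unobserved states are weighted by the density of the shock needed to produce that surprise. Infinite variance makes these weights flat, which removes confounding. A signed combination of announcements with different *finite* variances can make them as flat as we wish. The price is sampling noise, and the rate results measure that price.

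These gains require assumptions that CM do not make: an observed volatility shifter, a control sample, a smooth shock density and a stable structure across events.

Section 2 treats identification and discusses related work. Section 3 constructs the estimator. Section 4 gives lower bounds, the threshold and confidence intervals. Section 5 evaluates the threshold numerically, and Section 6 concludes. Proofs are in the Appendix.

## 2 Identification in Nonseparable Event Studies

### 2.1 Event Study Design

Let $\mathbf P$ be the sample of announcement windows and $\mathbf C$ a control sample of windows without announcements. The outcome $Y_t$ and the policy variable $D_t$ satisfy
$$Y_t=\varphi(D_t,W_t),\qquad D_t=e_t+V_t,\qquad e_t=\begin{cases}\sigma(Z_t)\,\varepsilon_t,&t\in\mathbf P,\\0,&t\in\mathbf C.\end{cases}\tag{2.1}$$
Here $e_t$ is the policy shock. The variable $W_t$ collects all other unobservables and takes values in an arbitrary Polish space. The background noise $V_t$ is a function of $W_t$. The functions $\varphi$ and $\sigma(\cdot)\ge0$ are measurable and unknown. We observe $(Y_t,D_t,Z_t)$ in $\mathbf P$ and $(Y_t,D_t)$ in $\mathbf C$, and we drop $t$ when possible.

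The potential outcome at policy value $d$ is $Y(d)=\varphi(d,W)$. The average response function is $\mu(d)=\mathbb E\,Y(d)$. The dependence between $Y(\cdot)$ and $V$ is unrestricted. We assume neither monotonicity nor rank invariance, and $Y$ may be discrete.

**Example 1.** Let $D$ be the change in an interest rate future around an FOMC announcement and $Y$ an asset return. The response of $Y$ may depend on risk appetite, which also moves the future through $V$. A candidate for $Z$ is option-implied uncertainty about the decision, measured beforehand [cf. Bauer, Lakdawala and Mueller (2022)].

### 2.2 Identification Conditions

**Assumption 1** (Exogenous volatility). *$Z$, $\varepsilon$ and $W$ are mutually independent, $\mathbb E\varepsilon=0$, $\mathbb E\varepsilon^2=1$ and $\mathbb EV^2<\infty$. The law of $W$ is the same in $\mathbf P$ and $\mathbf C$.*

This is the distributional form of Rigobon's restriction that only the policy shock changes its variance. It is substantive, since $Z$ must not predict background conditions. For identification it may be imposed conditionally on covariates, such as recent realized volatility.

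**Assumption 2** (Continuity). *The law of $Y(d)$ is weakly continuous in $d$.*

For $p\ge1$ let $\Sigma_p=\{\zeta\in\mathbb C\setminus\{0\}:|\arg\zeta|<\pi/(2p)\}$. Let $\mathcal Q_p$ be the set of densities with mean zero and unit variance that are continuous and positive at zero, and that agree on $\mathbb R\setminus\{0\}$ with a bounded holomorphic function on $\Sigma_p\cup(-\Sigma_p)$.

**Assumption 3** (Shock density). *$\varepsilon$ has an unknown density $q\in\mathcal Q_p$.*

The leading case is $p=2$. Since $|e^{-c\zeta^2}|\le1$ on $\pm\Sigma_2$ for $c>0$, the class $\mathcal Q_2$ contains every standardized normal scale mixture with a bounded density. Examples are the normal, Student, Laplace and logistic laws. Thus $Z$ may leave an independent multiplicative component of volatility unexplained. Symmetry is not required. Each $\mathcal Q_p$ contains the standardized density $q_p(x)\propto\exp(-c_p|x|^p)$.

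A *structure* is a choice of all the unknown functions and laws in (2.1). Two structures are *observationally equivalent* if they generate the same distribution of observables in both samples.

**Definition 1.** A structure is *nondegenerate at $d_0$* if there are open intervals $I_0\ni d_0$ and $J_0$, a constant $c>0$ and distinct probability measures $\nu_0,\nu_1$ such that $V$ has a density $f_V\ge c$ on $J_0$ and
$$\mathbb P(Y(d)\in\cdot\mid V=v)\ge c(\nu_0+\nu_1)\quad\text{for all }(d,v)\in I_0\times J_0.$$

Linear and probit models with jointly normal, imperfectly correlated errors are nondegenerate at every point.

### 2.3 Identification Results

Condition on $W$ and change variables from $\varepsilon$ to $D$. For bounded $h$ and integrable $\ell$, when $\sigma(Z)=\sigma>0$, this gives
$$\sigma\,\mathbb E[h(Y)\ell(D)\mid Z]=\int\ell(x)\,\mathbb E\Big[h(Y(x))\,q\Big(\frac{x-V}{\sigma}\Big)\Big]\mathrm dx.\tag{2.2}$$
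Confounding enters only through the factor $q((x-V)/\sigma)$, which becomes constant as $\sigma\to\infty$. The question is whether the observed volatilities determine this limit.

Let $\mathbf S$ be the set of positive points in the support of $\sigma(Z)$. A sum over $\mathbf S$ counts each value once, and is infinite if $\mathbf S$ is uncountable.

**Theorem 1.** *Let Assumptions 1–3 hold.*

*(i) If $\sum_{\sigma\in\mathbf S}\sigma^p=\infty$, then every observationally equivalent structure satisfying Assumptions 1–3 has the same law of $Y(d)$, for every $d\in\mathbb R$.*

*(ii) If $\sum_{\sigma\in\mathbf S}\sigma^p<\infty$, $q=q_p$ and the structure is nondegenerate at $d_0$, then some observationally equivalent structure satisfying Assumptions 1–3 has a different law of $Y(d_0)$. It can be chosen with the same $q$, $\sigma(\cdot)$ and law of $V$.*

Part (i) identifies the average response function, all quantile responses, and averages of MCEs with weights of the researcher's choosing. It uses the control sample only to learn $\mathbb EV^2$. If $\mathbf S$ has a positive accumulation point, the sum diverges for every $p$, and $q$ may range over $\bigcup_p\mathcal Q_p$.

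Part (ii) with $p=2$ shows that $\sum\sigma^2=\infty$ is necessary for normal shocks. In particular, no finite number of volatility regimes gives point identification. A few regimes can nevertheless give tight bounds.

Suppose $\varepsilon$ is normal and $\sigma(Z)$ takes the distinct positive values $\sigma_1,\dots,\sigma_R$ with positive probability. Let $f_k$ be the density of $D$ in regime $k$, and define the observable quantity
$$\Gamma_h(d)=\sqrt{2\pi}\sum_{k=1}^R\Big(\prod_{j\ne k}\frac{\sigma_k^2}{\sigma_k^2-\sigma_j^2}\Big)\sigma_kf_k(d)\,\mathbb E[h(Y)\mid D=d,\sigma(Z)=\sigma_k].$$
Write $\Gamma_1$ for the case $h\equiv1$.

**Proposition 1.** *Let Assumption 1 hold with $\varepsilon$ normal, and let $0\le h\le1$. For almost every $d$,*
$$0\le\mathbb E\,h(Y(d))-\Gamma_h(d)\le1-\Gamma_1(d)\le\frac{\mathbb E(d-V)^{2R}}{2^RR!\,\prod_k\sigma_k^2}.$$

The width $1-\Gamma_1(d)$ can be computed from the data. For $V\sim\mathscr N(0,s^2)$ the last expression is at most $\frac12\prod_k(s^2/\sigma_k^2)$ at $d=0$. The bias is thus controlled by the *product* of the inverse variance ratios, whereas the regression bias in CM is of the order of a single one.

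### 2.4 Relation to the Literature

Theorem 1 is consistent with the negative results of Kolesár and Plagborg-Møller (2025). They study the effect of the latent shock itself and show that changes in its scale say little about shifts in its location. In an event study the treatment is observed and the shock enters it additively. That structure is enough to make scale variation informative. Casini, McCloskey, Rolla and Pala (2025) interpret Rigobon's estimand in a local average treatment effect framework. Duffy and Mavroeidis (2026) carry the linear heteroskedasticity restrictions over to a class of nonlinear structural VARs.

In the instrumental variables literature, Imbens and Newey (2009) identify the average structural function under unrestricted outcome heterogeneity. They require a scalar first-stage unobservable and a large-support condition. Torgovitsky (2015) and D'Haultfœuille and Février (2015) allow small support, with scalar unobservables in both equations. Chernozhukov, Fernández-Val, Han and Wüthrich (2024) restrict the copula of the unobservables. Chen, Zhang and Cui (2026) impose an additivity condition on how the instrument and confounder enter the treatment density. Model (2.1) has two first-stage unobservables and an instrument with no effect on the mean of $D$. To our knowledge, the condition in Theorem 1 and the threshold in Section 4 are new.

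The analytic tools are not new. Relative exogeneity is a form of identification at infinity [cf. Heckman (1990)], and extrapolation in a noise variance goes back at least to Cook and Stefanski (1994). The sum condition is of Müntz–Szász type, and Lemma A.1 is a version of results in Luxemburg and Korevaar (1971). Our weights come from Carleman's formula [see Aizenberg (1993)]. Power laws for noisy analytic continuation are classical [see Trefethen (2020)], and Brown and Grabovsky (2024) obtain the arcsine exponent for deterministic extrapolation of Laplace transforms. Polyanskiy, Suresh and Wu (2017) use related complex analysis for minimax estimation.

### 2.5 Robustness to Nonlinear Feedback

The equation for $D$ in (2.1) is a reduced form, and it covers linear simultaneous systems. With feedback and a nonlinear outcome equation, the reduced form is generally not additive. Consider instead
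$$Y=\varphi(D,W),\qquad D=\psi(Y)+e+V,\tag{2.3}$$
where the policy rule $\psi$ is an unknown member of a given class $\Psi$.

**Assumption 4** (Feedback). *(i) For all $x$ and $w$, the function $y\mapsto y-\varphi(\psi(y)+x,w)$ has a single zero $y^*(x,w)$, and is negative to its left and positive to its right. The law of $y^*(x,W)$ is weakly continuous in $x$.*

*(ii) If $\psi_1,\psi_2\in\Psi$ and $\mathbb E[\psi_1(Y)-\psi_2(Y)\mid Z]$ is almost surely constant, then $\psi_1-\psi_2$ is constant.*

Part (i) is a single-crossing condition for a unique equilibrium. Part (ii) is a rank condition. For linear rules it says only that $\mathbb E[Y\mid Z]$ is not constant.

**Theorem 2.** *In model (2.3), let Assumptions 1, 3 and 4 hold and let $\sum_{\sigma\in\mathbf S}\sigma^p=\infty$. Then $\psi$ is identified up to a constant, and the law of $Y(d)$ is identified for every $d$.*

## 3 Properties of the Extrapolation Estimator

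We return to (2.1). We observe $n$ announcement windows and at least $n$ control windows, all independent.

Fix $d_0$ and let $I=[d_0-1,d_0+1]$. For $\alpha>0$ put $M=\lceil\alpha\rceil$. The Hölder norm $\|F\|_\alpha$ is $\max_{j<M}\sup_I|F^{(j)}|$ plus the Hölder constant of $F^{(M-1)}$ on $I$ with exponent $\alpha-M+1$. Fix also $s>0$, $0\le\underline\lambda<\overline\lambda<\infty$ and $L\ge1$, with $1/L\le\overline\lambda-\underline\lambda\le L$.

**Assumption 5.**

*(i) $\varepsilon\sim\mathscr N(0,1)$.*

*(ii) $Z$ takes values in $[0,1]$ and has a density of at least $1/L$. Moreover $\sigma^2(0)=\underline\lambda$, $\sigma^2(1)=\overline\lambda$, and all difference quotients of $\sigma^2(\cdot)$ lie in $[1/L,L]$.*

*(iii) $\mathbb P(|V|>x)\le L\exp\{-x^2/(2s^2)\}$ for all $x\ge0$.*

*(iv) $\sup_{d\in I}\mathbb E\,Y(d)^2\le L$, and $m(d,v)=\mathbb E[Y(d)\mid V=v]$ satisfies $\|m(\cdot,v)\|_\alpha\le L(1+|v|)$ for all $v$.*

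Let $\mathcal P$ be the class of structures satisfying Assumptions 1 and 5. No smoothness in the confounder $v$ is required.

We study two targets. The first is $\mu(d_0)$. The second is the weighted average of MCEs
$$\theta_w=-\int w'(x)\mu(x)\,\mathrm dx,$$
where $w$ is a given continuously differentiable probability density supported in $I$. It equals $\int w\mu'$ when $\mu$ is absolutely continuous. Distribution functions are covered by replacing $Y$ with $\mathbf 1\{Y\le y\}$.

### 3.1 The Exponent

For $0\le a<b$ and $r>0$ put $A=1+r/b$ and $B=1+r/a\in(A,\infty]$. On the closed first quadrant define
$$\Phi(\zeta)=c_\Phi\int_0^\zeta\frac{\mathrm dx}{\sqrt{(1-x^2/A^2)(1-x^2/B^2)}},\qquad\omega(a,b,r)=\Phi(1),\tag{3.1}$$
where $c_\Phi$ is chosen so that $\Phi(A)=1$. The function $\omega$ is continuous and takes values in $(0,1)$. The rates are governed by
$$\omega^*=\omega(\underline\lambda,\overline\lambda,s^2).$$
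If $\underline\lambda=0$, so that some announcements carry almost no news, then
$$\omega^*=\frac2\pi\arcsin\rho,\qquad\rho=\frac{\overline\lambda}{\overline\lambda+s^2}.\tag{3.2}$$

We use the classical Schwarz–Christoffel description of $\Phi$ [see Nehari (1952, Chs. V–VI)]. It maps the open first quadrant conformally onto a rectangle $\{0<\operatorname{Re}<1,\ 0<\operatorname{Im}<T\}$, with $T=\infty$ if $B=\infty$. It is continuous up to the boundary, where
$$\operatorname{Im}\Phi=0\text{ on }[0,A],\quad\operatorname{Re}\Phi=1\text{ on }[A,B],\quad\operatorname{Im}\Phi=T\text{ on }[B,\infty),\quad\operatorname{Re}\Phi=0\text{ on }i[0,\infty).\tag{3.3}$$
Call $N\ge0$ *admissible* if $NT\in2\pi\mathbb Z$. If $T=\infty$, every $N\ge0$ is admissible.

### 3.2 Construction and Rate of Convergence

Fix $\omega\in(0,\omega^*)$. Choose $\underline\lambda<a<b<\overline\lambda$ and $r>s^2$ such that $\bar\omega:=\omega(a,b,r)>\omega$. Choose $z_0\in(0,1/2]$ with $\underline\lambda+Lz_0<a$.

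**1. Weights.** For admissible $N$ let
$$k(\zeta)=\frac{(\zeta-A)(\zeta-B)}{(1-A)(1-B)}\Big(\frac2{1+\zeta}\Big)^{M+3},\qquad\kappa_N(\zeta)=\frac{e^{N(1-\bar\omega)}\,k(\zeta)\sin(N\operatorname{Im}\Phi(\zeta))}{\pi(\zeta-1)}\,\mathbf 1\{\zeta\in[A,B]\}.$$
Let $\Lambda_N$ be the function on $\mathbb R$ that is zero to the left of $a$, is constant to the right of $b$, and has derivative
$$\Lambda_N'(\lambda)=\sqrt{2\pi\lambda}\;r\lambda^{-2}\kappa_N(1+r/\lambda)\quad\text{on }[a,b].$$

**2. Bins.** Split $[z_0,1]$ into $H=\lceil n^{1/3}\rceil$ equal bins, and let $\bar n=\lfloor n/(8LH)\rfloor$. Let $\hat\lambda_i$ be the mean of $D_t^2$ over the first $\bar n$ announcements with $Z_t$ in bin $i$, minus the mean of $D_t^2$ over $n$ control windows. For a bounded function $\ell$ supported in $I$, let $\hat g_i$ be the mean of $Y_t\ell(D_t)$ over the next $\bar n$ announcements in bin $i$. Estimate $\int\ell\mu$ by
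$$\hat\mu[\ell,N]=\sum_{i=1}^{H-1}\big\{\Lambda_N(\hat\lambda_{i+1})-\Lambda_N(\hat\lambda_i)\big\}\frac{\hat g_i+\hat g_{i+1}}2.\tag{3.4}$$
Set it to zero if some bin has fewer than $2\bar n$ announcements.

**3. Scales.** Let $K$ be bounded and supported in $[-1,1]$, with $\int K=1$ and $\int x^jK(x)\,\mathrm dx=0$ for $1\le j<M$. Put $K_j(x)=2^jK(2^j(x-d_0))$, $\ell_0=K_0$ and $\ell_j=K_j-K_{j-1}$. Let $J$ be the largest integer with $2^{J(2\alpha+1)}\le n$. Let $N_j$ be the largest admissible number with $e^{2N_j}\le n2^{-j(2\alpha+1)}$. Define
$$\hat\mu(d_0)=\sum_{j=0}^J\hat\mu[\ell_j,N_j],\qquad\hat\theta_w=\hat\mu[-w',N_0].$$

A larger $N$ removes more confounding and adds more noise. Coarse features of $\mu$ are estimated from many observations, so they can be extrapolated aggressively. Fine features are noisy, but smoothness makes them small, so they need little extrapolation. This is why $N_j$ falls with $j$.

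**Theorem 3.** *Let $\omega\in(0,\omega^*)$ with $\omega\ne2\alpha/(2\alpha+1)$. There is a constant $C$ such that, for all large $n$,*
$$\sup_{\mathcal P}\big(\mathbb E|\hat\mu(d_0)-\mu(d_0)|^2\big)^{1/2}\le C\max\{n^{-\alpha/(2\alpha+1)},n^{-\omega/2}\},\qquad\sup_{\mathcal P}\big(\mathbb E|\hat\theta_w-\theta_w|^2\big)^{1/2}\le Cn^{-\omega/2}.$$

The estimators depend on the constants that define $\mathcal P$. They use no other knowledge of $\sigma(\cdot)$ or of the laws of $Z$ and $V$.

## 4 Lower Bounds, the Critical Variance Ratio and Inference

### 4.1 Lower Bounds

**Theorem 4.** *Let $\omega>\omega^*$. There is $c>0$ such that, for all large $n$ and all estimators $\tilde\mu$ and $\tilde\theta$,*
$$\sup_{\mathcal P}\mathbb E|\tilde\mu-\mu(d_0)|\ge c\max\{n^{-\alpha/(2\alpha+1)},n^{-\omega/2}\},\qquad\sup_{\mathcal P}\mathbb E|\tilde\theta-\theta_w|\ge cn^{-\omega/2}.$$
*The bounds already hold over a subclass in which $\sigma(\cdot)$, the laws of $Z$ and $V$, and the distribution of the control windows are fixed and known.*

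### 4.2 The Critical Variance Ratio

If $D$ were randomly assigned, the minimax rate for $\mu(d_0)$ would be $n^{-\alpha/(2\alpha+1)}$ [cf. Stone (1980)]. Let $\mathcal R_n$ be the minimax root mean squared error for $\mu(d_0)$ over $\mathcal P$, and define
$$\mathrm{VR}=(\overline\lambda+s^2)/s^2.$$
When $V\sim\mathscr N(0,s^2)$, this is the variance of $D$ at the most volatile announcements divided by its variance in control windows.

**Corollary 1.** *If $\omega^*>2\alpha/(2\alpha+1)$, then $\mathcal R_n\asymp n^{-\alpha/(2\alpha+1)}$. Otherwise $\mathcal R_n=n^{-\omega^*/2+o(1)}$. When $\underline\lambda=0$, the first case occurs exactly when*
$$\mathrm{VR}>\frac1{1-\sin\{\pi\alpha/(2\alpha+1)\}}.\tag{4.1}$$
*The minimax root mean squared error for $\theta_w$ is $n^{-\omega^*/2+o(1)}$ in both cases.*

Above the threshold, nonseparable confounding costs at most a constant factor for the response function. Below it the cost is a power of $n$.

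Since $\omega^*<1$, no estimator of $\theta_w$ is uniformly $\sqrt n$-consistent over $\mathcal P$ at any finite ratio. By (3.2), the exponent tends to $1/2$ as $\mathrm{VR}\to\infty$, which is the limit of relative exogeneity.

### 4.3 Bias-Aware Inference

**Corollary 2.** *Let $\delta\in(0,1/2)$ and let $n$ be large. For either target, the interval centered at the estimator, with half-length $\delta^{-1/2}$ times the bound in Theorem 3, has coverage at least $1-\delta$ throughout $\mathcal P$. Any interval with this coverage has expected length at least a constant times the bound in Theorem 4. The latter holds even at a structure in $\mathcal P$ with no confounding and no causal effect.*

The intervals are conservative, but the exponent of their length can be made arbitrarily close to the best possible one.

## 5 Numerical Illustration

Table 1 evaluates (3.2). The threshold (4.1) is $4+2\sqrt3\approx7.46$ for $\alpha=1$ and about $20.43$ for $\alpha=2$.

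**Table 1.** Minimax exponents when $\underline\lambda=0$. An asterisk marks values of VR strictly above the threshold.

| VR | 2 | 4 | 7.46 | 20.43 | 32.43 | 100 |
|---|---|---|---|---|---|---|
| $\theta_w$ | 0.167 | 0.270 | 0.333 | 0.400 | 0.421 | 0.455 |
| $\mu(d_0)$, $\alpha=1$ | 0.167 | 0.270 | 0.333 | 0.333\* | 0.333\* | 0.333\* |
| $\mu(d_0)$, $\alpha=2$ | 0.167 | 0.270 | 0.333 | 0.400 | 0.400\* | 0.400\* |

For the data of Nakamura and Steinsson (2018), CM report that the variance of $D$ is 32.43 times as large in announcement windows as in control windows. This is an average over announcements, so it understates VR under normal noise. It exceeds both thresholds.

The comparison indicates magnitudes only. It takes Assumptions 1 and 5 as given, with normal noise and $\underline\lambda=0$. With about one hundred announcements, constants will matter as much as rates.

## 6 Conclusions

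An event study can identify the distribution of every potential outcome without separability and without an infinite variance ratio. With normal shocks, what must be infinite is the sum of the distinct shock variances. An explicit finite variance ratio then separates the designs that attain the experimental rate from those that do not.

The rate results assume normal shocks, independent events and model (2.1). We have not determined rates for other shock densities or under nonlinear feedback. The $n^{o(1)}$ factors in Corollary 1 and adaptation to the constants of $\mathcal P$ also remain open.

## Appendix A: Mathematical Proofs

We first establish four lemmas. Lemmas A.2–A.4 use the notation of Section 3.2. In the estimation results, constants $C$ and $c$ may depend on $\mathcal P$ and on $a,b,r,z_0,K,w$. They do not depend on $n$, $N$, $j$, $\ell$ or the particular structure. For a random variable, $\|\cdot\|$ is the $L^2(\mathbb P)$ norm. For a function, $\|\cdot\|_2$ is the $L^2(\mathbb R)$ norm.

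**Lemma A.1.** *Let $(\tau_k)$ be a finite or infinite sequence of positive numbers with $\sum_k1/\tau_k<\infty$, and let $O\subset(0,\infty)$ be an open interval. There is a continuous $\gamma$ with compact support in $O$ such that $\int\gamma=1$ and $\int\gamma(u)e^{-\tau_ku}\,\mathrm du=0$ for all $k$.*

*Proof.* Take $[u_0,u_0+2\eta]\subset O$ with $\eta>0$, and $k_0$ with $4\sum_{k>k_0}1/\tau_k\le\eta$. Let $\chi$ be smooth and supported in $[u_0,u_0+\eta]$, with $\int\chi=1$. Let $U_k$ be the uniform density on $[0,4/\tau_k]$. Define
$$\gamma_{k_0}=\prod_{k\le k_0}(1-\tau_k^{-1}\partial_u)\chi,\qquad\gamma_k=(1-\tau_k^{-1}\partial_u)(\gamma_{k-1}*U_k)\quad(k>k_0).$$
The operator $1-\tau_k^{-1}\partial_u$ multiplies the Laplace transform at $\tau$ by $1-\tau/\tau_k$. So $\gamma_k$ has integral one, and its Laplace transform vanishes at $\tau_1,\dots,\tau_k$. It is supported in $[u_0,u_0+2\eta]$. This settles the finite case.

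For $k>k_0$, step $k$ multiplies the Fourier transform at $y$ by a factor $1+O(|x|)$, where $x=y/\tau_k$. The squared modulus of this factor is $(1+x^2)\sin^2(2x)/(2x)^2$. For $|x|\le1$ this is at most $(1+x^2)\cos^2x\le1$, and for $|x|>1$ it is at most $1/2$.

The Fourier transforms therefore converge pointwise and are dominated by that of $\gamma_{k_0}$, which is integrable. By Fourier inversion, $\gamma_k$ converges uniformly. The limit has the stated properties. $\square$

**Lemma A.2.** *Let $N$ be admissible and put $E_N=e^{N(1-\bar\omega)}$. Then $|\Lambda_N'|\le CE_N$, and $\Lambda_N'$ is Lipschitz on $\mathbb R$ with constant $C(1+N)E_N$. If $f$ is holomorphic near $\{\operatorname{Re}\zeta\ge0\}$ and $|f(\zeta)|\le\varrho(1+|\zeta|)^M$ on that set, then*
$$\Big|f(1)-\int_A^Bf(\zeta)\kappa_N(\zeta)\,\mathrm d\zeta\Big|\le C\varrho\,e^{-N\bar\omega}.$$

*Proof.* Here $1<A<B<\infty$. On $(A,B)$ we have $|\Phi'(\zeta)|\le C\{(\zeta-A)(B-\zeta)\}^{-1/2}$, while $k$ vanishes at $A$ and $B$. So $\kappa_N$ vanishes at both endpoints, $|\kappa_N|\le CE_N$ and $|\kappa_N'|\le C(1+N)E_N$. The claims on $\Lambda_N'$ follow.

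By (3.3) and admissibility, $\Xi=\exp\{N(\Phi-\bar\omega)\}$ is real on $(0,A)$ and on $(B,\infty)$. By Schwarz reflection it extends holomorphically to $\Omega=\{\operatorname{Re}\zeta>0\}\setminus[A,B]$. The extension is bounded, equals one at $\zeta=1$, and has modulus $e^{-N\bar\omega}$ on the imaginary axis. Its values on the upper and lower sides of $[A,B]$ are $E_N\exp(\pm iN\operatorname{Im}\Phi)$.

The function $fk\Xi/(\zeta-1)$ has residue $f(1)$ at $1$ and is $O(|\zeta|^{-2})$ at infinity. Hence
$$f(1)=\frac1{2\pi i}\int_{\partial\Omega}\frac{f(\zeta)k(\zeta)\Xi(\zeta)}{\zeta-1}\,\mathrm d\zeta.$$
The upper side of the slit is traversed from $A$ to $B$, and the lower side in reverse. Together they contribute $\int_A^Bf\kappa_N$. On the imaginary axis the integrand is at most $C\varrho e^{-N\bar\omega}(1+|\zeta|)^{-2}$ in modulus, which gives the bound. $\square$

For $x\in I$, and for bounded $\ell$ supported in $I$, define
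$$F(x,\zeta)=\mathbb E\Big[m(x,V)\exp\Big\{-\frac{(\zeta-1)(x-V)^2}{2r}\Big\}\Big],\qquad f_\ell(\zeta)=\int\ell(x)F(x,\zeta)\,\mathrm dx.$$
Then $F(\cdot,1)=\mu$ and $f_\ell(1)=\int\ell\mu$. The calculation behind (2.2) gives
$$g(\lambda):=\mathbb E[Y\ell(D)\mid\sigma^2(Z)=\lambda]=(2\pi\lambda)^{-1/2}f_\ell(1+r/\lambda).\tag{A.1}$$

**Lemma A.3.** *The function $f_\ell$ is holomorphic near $\{\operatorname{Re}\zeta\ge0\}$, and $\|F(\cdot,\zeta)\|_\alpha\le C(1+|\zeta|)^M$ on that set.*

*Proof.* Since $r>s^2$, there is $\eta>0$ with $(1+\eta)/r<1/s^2$. Assumption 5(iii) gives
$$\mathbb E\Big[(1+|V|)^{M+1}\exp\Big\{\frac{(1+\eta)(|V|+|d_0|+1)^2}{2r}\Big\}\Big]\le C.\tag{A.2}$$
This provides an integrable bound on the integrand of $f_\ell$ for $\operatorname{Re}\zeta>-\eta$, so $f_\ell$ is holomorphic there.

For $\operatorname{Re}\zeta\ge0$ and $x\in I$, the $x$-derivatives of the exponential of orders $0,\dots,M$ are bounded by
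$$C(1+|\zeta|)^M(1+|V|)^M\exp\{(|V|+|d_0|+1)^2/(2r)\}.$$
The product rule gives $\|F_1F_2\|_\alpha\le C\|F_1\|_\alpha\max_{j\le M}\sup_I|F_2^{(j)}|$. Apply this with $F_1=m(\cdot,V)$, take expectations, and use Assumption 5(iv) and (A.2). $\square$

**Lemma A.4.** *Suppose $|f_\ell(\zeta)|\le\varrho(1+|\zeta|)^M$ for $\operatorname{Re}\zeta\ge0$. For all large $n$ and all admissible $N\le\log n$,*
$$\Big\|\hat\mu[\ell,N]-\int\ell\mu\Big\|\le Ce^{-N\bar\omega}\big\{\varrho+e^Nn^{-1/2}(\varrho+\|\ell\|_2)\big\}.$$

*Proof.* Each bin has expected count at least $4\bar n$. By Chernoff's bound, the probability that some bin has fewer than $2\bar n$ announcements is at most $He^{-c\bar n}\le C/n$. On that event the error is $|f_\ell(1)|\le C\varrho$, which contributes at most $C\varrho n^{-1/2}$.

Outside that event, condition on the bin memberships. The selected observations are then independent draws from their bins. Note that $\bar n\asymp H^2\asymp n^{2/3}$.

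On all bins $\sigma^2(Z)\in[z_0/L,\overline\lambda]$. By (A.1) and Cauchy's estimates, $|g|+|g'|+|g''|\le C\varrho$ on this interval. Let $\lambda_i$ and $\bar g_i$ be the conditional means of $\sigma^2(Z)$ and $g(\sigma^2(Z))$ in bin $i$, and put $g_i=g(\lambda_i)$. Assumption 5(ii) and a second-order expansion give
$$0\le\lambda_{i+1}-\lambda_i\le C/H,\qquad|\bar g_i-g_i|\le C\varrho H^{-2}.$$
For large $n$ we also have $\lambda_1<a$ and $\lambda_H>b$.

Since $\mathbb E[D^2\mid Z]=\sigma^2(Z)+\mathbb EV^2$, we can write $\hat\lambda_i-\lambda_i=\xi_i-\xi_0$, where $\xi_0$ is the sampling error of the control mean. The variables $\xi_0,\dots,\xi_H$ are independent and centered. As $D$ has uniformly bounded eighth moments, their $L^4$ norms are at most $C/H$ for $i\ge1$ and $Cn^{-1/2}$ for $i=0$. By Lemma A.2,
$$\|\Lambda_N(\hat\lambda_{i+1})-\Lambda_N(\hat\lambda_i)\|\le CE_N/H.\tag{A.3}$$
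We now modify (3.4) in four steps and bound the $L^2$ norm of each change.

*Step 1: replace $\hat g_i$ by $\bar g_i$.* The differences $\hat g_i-\bar g_i$ are centered, mutually independent and independent of all the $\hat\lambda_j$. Given $(W,Z)$, the density of $D$ is bounded by a constant on the bins. Assumption 5(iv) then gives $\mathbb E[Y^2\ell(D)^2\mid Z]\le C\|\ell\|_2^2$. By (A.3), the change is at most
$$C\big(H\cdot E_N^2H^{-2}\cdot\|\ell\|_2^2/\bar n\big)^{1/2}\le CE_N\|\ell\|_2\,n^{-1/2}.$$

*Step 2: replace $\bar g_i$ by $g_i$.* By (A.3), the change is at most $CE_N\varrho H^{-2}$.

*Step 3: replace $\hat\lambda_i$ by $\lambda_i$.* Summation by parts writes the sum as $\sum_ic_i\Lambda_N(\hat\lambda_i)$. Here $|c_1|,|c_H|\le C\varrho$. For $1<i<H$ we have $c_i=(g_{i-1}-g_{i+1})/2$, so $|c_i|\le C\varrho/H$. By Lemma A.2,
$$\big\|\Lambda_N(\hat\lambda_i)-\Lambda_N(\lambda_i)-\Lambda_N'(\lambda_i)(\xi_i-\xi_0)\big\|\le C(1+N)E_NH^{-2}.$$
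The remainders therefore contribute at most $C\varrho(1+N)E_NH^{-2}$. Since $\Lambda_N'(\lambda_1)=\Lambda_N'(\lambda_H)=0$, independence bounds the linear terms by $C\varrho E_N(H^{-3/2}+n^{-1/2})$.

*Step 4: replace the sum by $\int_a^bg\Lambda_N'$.* The error on the $i$th cell is
$$\int_{\lambda_i}^{\lambda_{i+1}}\Big\{g(\lambda)-\frac{g_i+g_{i+1}}2\Big\}\Lambda_N'(\lambda)\,\mathrm d\lambda.$$
With $\Lambda_N'(\lambda_i)$ in place of $\Lambda_N'(\lambda)$, the trapezoid rule bounds this by $C\varrho E_NH^{-3}$. The substitution costs at most $C\varrho(1+N)E_NH^{-3}$. The total over cells is at most $C\varrho(1+N)E_NH^{-2}$.

Because $(1+N)H^{-2}+H^{-3/2}\le Cn^{-1/2}$, the four changes sum to at most $CE_Nn^{-1/2}(\varrho+\|\ell\|_2)$. Finally, (A.1) and the substitution $\zeta=1+r/\lambda$ give $\int_a^bg\Lambda_N'=\int_A^Bf_\ell\kappa_N$. By Lemma A.2, this is within $C\varrho e^{-N\bar\omega}$ of $f_\ell(1)=\int\ell\mu$. $\square$

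### A.1 Proof of Theorem 1

*Part (i).* Take two observationally equivalent structures. In each, $\sigma^2(Z)$ equals $\mathbb E[D^2\mid Z]$ in $\mathbf P$ minus $\mathbb ED^2$ in $\mathbf C$. So they share $\sigma(Z)$ and $\mathbf S$.

Fix a bounded continuous $h$ and a bounded $\ell$ with compact support. Let $G_i(\sigma)$ be the right side of (2.2) in structure $i=1,2$. If $\sigma\in\Sigma_p$ and $x\ne V$, then $(x-V)/\sigma\in\pm\Sigma_p$. By Assumption 3 and the theorems of Fubini and Morera, $G_i$ is bounded and holomorphic on $\Sigma_p$. By (2.2) and continuity, $G_1=G_2$ on $\mathbf S$. By dominated convergence, as $\sigma\to\infty$ through real values,
$$G_i(\sigma)\to q^{(i)}(0)\int\ell(x)\,\mathbb E_ih(Y(x))\,\mathrm dx,\tag{A.4}$$
where $q^{(i)}$ is the shock density in structure $i$.

If $\mathbf S$ is unbounded, the two limits are equal. Suppose $\mathbf S$ is bounded. The function $\tau\mapsto(G_1-G_2)(\tau^{-1/p})$ is bounded and holomorphic on $\operatorname{Re}\tau>0$, and it vanishes at $\tau=\sigma^{-p}$ for every $\sigma\in\mathbf S$. The zeros of a nonzero bounded holomorphic function on this half-plane satisfy the Blaschke condition
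$$\sum\frac{\operatorname{Re}\tau}{1+|\tau|^2}<\infty$$
[Rudin (1987, Theorem 15.23), transferred from the disc]. Our zeros are real and bounded away from zero, and their reciprocals have an infinite sum. So the condition fails and $G_1\equiv G_2$. Again the two limits in (A.4) are equal.

Taking $h\equiv1$ shows that $q^{(1)}(0)=q^{(2)}(0)>0$. As $\ell$ is arbitrary, $\mathbb E_1h(Y(x))=\mathbb E_2h(Y(x))$ for almost every $x$. Assumption 2 extends this to every $x$.

*Part (ii).* The set $\mathbf S=\{\sigma_k\}$ is countable, and $\tau_k=\sigma_k^{-p}$ satisfies $\sum1/\tau_k<\infty$. Pick $v_0\in J_0\setminus\{d_0\}$. Choose an open interval $O'\ni d_0-v_0$ that excludes zero, and a continuous $\chi$ with compact support in $I_0$ and $\chi(d_0)=1$. Take $O'$ and the support of $\chi$ small enough that $d-x\in J_0$ whenever $\chi(d)\ne0$ and $x\in O'$.

Apply Lemma A.1 with $O=\{c_p|x|^p:x\in O'\}$, and set
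$$G(x)=pc_p|x|^{p-1}\gamma(c_p|x|^p)\,\mathbf 1\{x\in O'\}.$$
Then $G(0)=0$, $\int G=1$ and $\int G(x)q_p(x/\sigma)\,\mathrm dx=0$ for every $\sigma\in\mathbf S$.

Let $\Pi(\cdot\mid d,v)$ be the law of $Y(d)$ given $V=v$. For $v\in J_0$ define
$$\tilde\Pi(\cdot\mid d,v)=\Pi(\cdot\mid d,v)+\eta\,\frac{\chi(d)G(d-v)}{f_V(v)}\,(\nu_1-\nu_0),$$
and put $\tilde\Pi=\Pi$ otherwise. By nondegeneracy, $\tilde\Pi$ is a probability kernel for small $\eta>0$. Let $U$ be an independent uniform variable, let $\tilde W=(V,U)$, and let $\tilde\varphi(d,\tilde W)$ be the $U$-quantile of $\tilde\Pi(\cdot\mid d,V)$. Leave everything else unchanged.

Given $Z$ with $\sigma(Z)=\sigma\in\mathbf S$, the law of $(Y,D)$ changes by
$$\eta\,\chi(x)\Big\{\int G(x-v)\,\sigma^{-1}q_p\Big(\frac{x-v}\sigma\Big)\mathrm dv\Big\}(\nu_1-\nu_0)(\mathrm dy)\,\mathrm dx=0.$$
When $e=0$ we have $D=V$, and the law is unchanged because $G(0)=0$. So the two structures are observationally equivalent.

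The law of $Y(d)$ changes by $\eta\chi(d)(\nu_1-\nu_0)$. This is continuous in $d$ and nonzero at $d_0$. $\square$

### A.2 Proof of Proposition 1

Put $\tau_k=\sigma_k^{-2}$. The products $l_k=\prod_{j\ne k}\sigma_k^2/(\sigma_k^2-\sigma_j^2)$ are the Lagrange weights for extrapolating from $\tau_1,\dots,\tau_R$ to $\tau=0$. For $u\ge0$, the interpolation remainder formula applied to $\tau\mapsto e^{-\tau u}$ gives, for some $\xi\ge0$,
$$\epsilon(u):=1-\sum_kl_ke^{-\tau_ku}=\frac{u^Re^{-\xi u}}{R!}\prod_k\tau_k.$$
So $0\le\epsilon(u)\le u^R\prod_k\tau_k/R!$. By (2.2), for almost every $d$,
$$\mathbb E\,h(Y(d))-\Gamma_h(d)=\mathbb E\big[h(Y(d))\,\epsilon\big((d-V)^2/2\big)\big].$$
The right side lies between zero and $\mathbb E\,\epsilon((d-V)^2/2)=1-\Gamma_1(d)$. The bound on $\epsilon$ gives the last inequality. $\square$

### A.3 Proof of Theorem 2

Take two observationally equivalent structures with rules $\psi_1$ and $\psi_2$. By Assumption 1, $\mathbb E[D-\psi_i(Y)\mid Z]$ is constant for $i=1,2$. Assumption 4(ii) shows that $\psi_1-\psi_2$ is constant. Moving this constant into $V$ leaves the potential outcomes unchanged, so we may assume $\psi_1=\psi_2=\psi$.

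Put $D^*=D-\psi(Y)$. Then $D^*=e+V$ and $Y=y^*(D^*,W)$. This is model (2.1), and Assumptions 1–3 hold for it. By Theorem 1(i), both structures have the same law of $y^*(x,W)$ for every $x$.

By Assumption 4(i), $y^*(x,w)\le y$ if and only if $\varphi(\psi(y)+x,w)\le y$. Taking $x=d-\psi(y)$ gives
$$\mathbb P(Y(d)\le y)=\mathbb P\big(y^*(d-\psi(y),W)\le y\big),$$
and the right side is the same in both structures. $\square$

### A.4 Proof of Theorem 3

For any function $F_1$, Taylor's formula and the moment conditions on $K$ give
$$\Big|\int K_jF_1-F_1(d_0)\Big|\le C2^{-j\alpha}\|F_1\|_\alpha.$$
With Lemma A.3 this yields $|f_{\ell_j}(\zeta)|\le C2^{-j\alpha}(1+|\zeta|)^M$ for $\operatorname{Re}\zeta\ge0$ and all $j\ge0$. Also $\|\ell_j\|_2\le C2^{j/2}$.

The admissible numbers are evenly spaced and include zero. So $e^{N_j}\asymp n^{1/2}2^{-j(\alpha+1/2)}$ and $0\le N_j\le\log n$ for $0\le j\le J$. Lemma A.4 and $\bar\omega>\omega$ give
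$$\Big\|\hat\mu[\ell_j,N_j]-\int\ell_j\mu\Big\|\le C2^{-j\alpha}e^{-N_j\omega}\le Cn^{-\omega/2}\,2^{j\{\omega(\alpha+1/2)-\alpha\}}.$$

Sum over $0\le j\le J$. If $\omega<2\alpha/(2\alpha+1)$, the terms decrease geometrically and the sum is at most $Cn^{-\omega/2}$. If $\omega>2\alpha/(2\alpha+1)$, they increase geometrically. The sum is then at most a constant times the last term, which is of order $2^{-J\alpha}\asymp n^{-\alpha/(2\alpha+1)}$.

Since $\sum_{j\le J}\ell_j=K_J$ and $|\int K_J\mu-\mu(d_0)|\le C2^{-J\alpha}$, the first claim follows. The second follows from Lemma A.4 with $\ell=-w'$, $\varrho=C$ and $e^{N_0}\asymp n^{1/2}$. $\square$

### A.5 Proof of Theorem 4

We use Le Cam's two-point method [see Tsybakov (2009, Ch. 2)]. Let $Z$ be uniform, let $\sigma^2(\cdot)$ be linear, and let $V\sim\mathscr N(0,s^2)$, with density $f_V$. With $U$ an independent uniform variable, set
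$$Y(d)=\mathbf 1\{U\le\tfrac12+\Delta(d,V)\}.$$
The null structure has $\Delta=0$. Each alternative will vanish for $d\notin I$ and satisfy $\sup_v\|\Delta(\cdot,v)\|_\alpha\le C\eta$, so it belongs to $\mathcal P$ for small $\eta$. Each will also satisfy $\Delta(v,v)=0$, so the control distribution is unchanged.

The law of $(D,Z)$ does not depend on $\Delta$. Bounding the Kullback–Leibler divergence between Bernoulli laws by the chi-squared divergence, we find that the divergence of the whole sample from the null satisfies
$$\mathrm{KL}\le4n\,\mathbb E\big[\mathbb E\{\Delta(D,V)\mid D,Z\}^2\big].\tag{A.5}$$
We will show that this is at most $C\eta^2$. By Pinsker's inequality, the total variation distance $\mathrm{TV}$ is then at most $C\eta$. The larger of the two absolute risks of any estimator is at least $(1-\mathrm{TV})/2$ times the difference between the two targets.

*The smoothing bound.* Let $h_n=n^{-1/(2\alpha+1)}$. Let $\chi$ be smooth and supported in $[-1,1]$, with $\chi(0)=1$. Take
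$$\Delta(d,v)=\eta\,h_n^\alpha\,\chi\Big(\frac{d-d_0}{h_n}\Big)\mathbf 1\{v\notin I\}.$$
The density of $D$ is bounded, so (A.5) is at most $C\eta^2nh_n^{2\alpha+1}=C\eta^2$. The value $\mu(d_0)$ changes by $\eta h_n^\alpha\,\mathbb P(V\notin I)$. This gives the bound $cn^{-\alpha/(2\alpha+1)}$.

*The confounding bound.* By continuity, choose $r<s^2$ with $\tilde\omega:=\omega(\underline\lambda,\overline\lambda,r)<\omega$. Let $A$, $B$ and $\Phi$ now correspond to $(a,b)=(\underline\lambda,\overline\lambda)$ and this $r$. Let $N$ be the smallest admissible number that is at least $\frac12\log n$, and put
$$f_N(\zeta)=e^{-N}\cosh\{N(1-\Phi(\zeta))\}\,(1+\zeta)^{-M-2}.$$
By (3.3) and admissibility, $f_N$ is real on the whole positive axis. By Schwarz reflection it extends to a holomorphic function on $\operatorname{Re}\zeta>0$ that is continuous up to the boundary. We have $|\cosh x|\le e^{|\operatorname{Re}x|}$, and the hyperbolic cosine reduces to a cosine on $[A,B]$. Therefore
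$$|f_N(\zeta)|\le|1+\zeta|^{-M-2}\ \text{ for }\operatorname{Re}\zeta\ge0,\qquad|f_N(\zeta)|\le\frac{e^{-N}}{(1+\zeta)^2}\ \text{ on }[A,B],\qquad f_N(1)\ge ce^{-N\tilde\omega}.\tag{A.6}$$

Define the real function
$$\gamma_N(u)=\frac1{2\pi}\int f_N(iy)e^{iyu}\,\mathrm dy.$$
By the first bound in (A.6), its derivatives of orders $0,\dots,M$ are continuous and bounded uniformly in $N$. Closing the contour to the right shows that $\gamma_N(u)=0$ for $u\le0$. Fubini's theorem and Cauchy's formula give $\int_0^\infty\gamma_N(u)e^{-\zeta u}\,\mathrm du=f_N(\zeta)$ for $\operatorname{Re}\zeta>0$.

Now let
$$G_N(x)=\frac xr\,\gamma_N\Big(\frac{x^2}{2r}\Big)e^{-x^2/(2r)}\,\mathbf 1\{x>0\}.$$
This function is $M$ times continuously differentiable, $G_N(0)=0$, and $|G_N^{(j)}(x)|\le C(1+|x|)^{M+1}e^{-x^2/(2r)}$ for $j\le M$. The substitution $u=x^2/(2r)$ gives
$$\int G_N=f_N(1),\qquad\int G_N(x)e^{-x^2/(2\lambda)}\,\mathrm dx=f_N(1+r/\lambda).\tag{A.7}$$

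Choose a smooth $\chi$ supported in $I$ with $\chi(d_0)\ne0$ and $\int w'\chi\ne0$, and take
$$\Delta(d,v)=\eta\,\chi(d)\,\frac{G_N(d-v)}{f_V(v)}.$$
Because $r<s^2$, the ratios $G_N^{(j)}(d-v)/f_V(v)$ are bounded uniformly in $d\in I$, $v\in\mathbb R$, $j\le M$ and $N$. Hence $\sup_v\|\Delta(\cdot,v)\|_\alpha\le C\eta$. Also $\Delta(v,v)=0$.

Let $\phi_{\lambda+s^2}$ be the $\mathscr N(0,\lambda+s^2)$ density. For positive $\lambda\in[\underline\lambda,\overline\lambda]$, (A.7) gives
$$\mathbb E[\Delta(D,V)\mid D=d,\sigma^2(Z)=\lambda]=\frac{\eta\,\chi(d)\,f_N(1+r/\lambda)}{\sqrt{2\pi\lambda}\;\phi_{\lambda+s^2}(d)}.$$
Here $1+r/\lambda\in[A,B]$. The density in the denominator is bounded below on $I$, uniformly in $\lambda$, and $\lambda^{-1/2}(2+r/\lambda)^{-2}$ is bounded. By the second bound in (A.6), the conditional mean is at most $C\eta e^{-N}\le C\eta n^{-1/2}$ in absolute value. So (A.5) is at most $C\eta^2$.

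By (A.7), $\mu(d)$ changes by $\eta\chi(d)f_N(1)$. By the third bound in (A.6), both $\mu(d_0)$ and $\theta_w$ therefore change by at least $c\eta n^{-\tilde\omega/2}\ge c\eta n^{-\omega/2}$. Fixing a small $\eta$ completes the proof. $\square$

### A.6 Proof of Corollary 1

If $\omega^*>2\alpha/(2\alpha+1)$, apply Theorem 3 with $\omega$ strictly between these two numbers, and use Theorem 4 for the lower bound. In the other case, and for $\theta_w$, let $\omega\uparrow\omega^*$ in Theorem 3 and $\omega\downarrow\omega^*$ in Theorem 4. Condition (4.1) follows from (3.2) and $\rho=1-1/\mathrm{VR}$. $\square$

### A.7 Proof of Corollary 2

Coverage follows from Theorem 3 and Markov's inequality.

For the length, take either pair of structures in the proof of Theorem 4, with $\eta$ so small that $\mathrm{TV}\le(1-2\delta)/2$. Under the null structure, an interval with coverage $1-\delta$ throughout $\mathcal P$ contains both target values with probability at least $1-2\delta-\mathrm{TV}\ge(1-2\delta)/2$. Its expected length is at least this probability times the distance between them. The null structure has neither confounding nor a causal effect. $\square$
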